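\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sech}{\operatorname{sech}}

\title{A short proof of the strict log-concavity\\ of partition ranks and cranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $M(m,n)$ for the number of partitions of $n$ whose crank is $m$,
and $N(m,n)$ for the number whose rank is $m$.
Settling two conjectures of Ji and Zang, Mao, Shi and Zhu showed that
$(M(m,n))_{|m|\le n-71}$ and $(N(m,n))_{|m|\le n-72}$ are strictly
log-concave. We give a much shorter proof. Log-concavity is deduced from
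one linear inequality, for which the leading term of the logistic
approximation is already accurate enough. The cases $n<5000$ are covered
by the same finite computation as in the earlier proof.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.} 05A17, 05A20, 11P82.

\smallskip
\noindent\textbf{Keywords.} Partitions; rank; crank; log-concavity; Bessel functions.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Dyson~\cite{Dyson} defined the \emph{rank} of a partition as its largest
part minus its number of parts. The \emph{crank}, due to Andrews and
Garvan~\cite{AG}, is the largest part if no part equals $1$; if $\omega>0$
parts equal $1$, it is the number of parts exceeding $\omega$, minus $\omega$.
These statistics account for Ramanujan's congruences for the partition
function $p(n)$, the rank modulo $5$ and $7$~\cite{ASD}, and the crank
modulo $5$, $7$ and $11$~\cite{AG,Garvan}.

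Let $A_1(m,n)=M(m,n)$ count the partitions of $n$ with crank $m$, and let
$A_2(m,n)=N(m,n)$ count those with rank $m$. Apart from their extreme
terms, these sequences are unimodal in $m$. This was shown by Ji and
Zang~\cite{JZ} for the crank when $n\ge44$, and by Bringmann, Man and
Rolen~\cite{BMR} for the rank when $n\ge39$. In the variable
$z=\pi m/\sqrt{6n}$, both have as limit shape the logistic density
\[
 f(z)=\tfrac14\sech^2(z/2)=\frac{e^z}{(1+e^z)^2},
\]
by work of Bringmann and Dousse~\cite{BD} and of Dousse and Mertens~\cite{DM}.

Log-concavity was conjectured by Bringmann, Jennings-Shaffer and
Mahlburg~\cite{BJM} and by Ji and Zang~\cite[Section~11]{JZ}.
Zhou~\cite{Zhou} proved it for all sufficiently large $n$, and also for
$|m|\ge n/2$. The conjectures were recently settled by Mao and
Shi~\cite{MS}, and in the following strict form by Mao, Shi and
Zhu~\cite{MSZ}.

\begin{theorem}[\cite{MSZ}]\label{thm:main}
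If $k\in\{1,2\}$, $n\ge72$ and $|m|\le n-k-71$, then
\begin{equation}\label{eq:main}
 A_k(m,n)^2>A_k(m-1,n)\,A_k(m+1,n).
\end{equation}
\end{theorem}

Both proofs are long. In~\cite{MS} the two statistics are handled
separately, each in several ranges. In~\cite{MSZ} the range $m\le2\sqrt n$
requires three expansions to second order in $n^{-1/2}$, explicit majorants
for their remainders, and a curvature estimate involving six derivatives
of $f$.

Our purpose is to give a short proof. By the inequality of the arithmetic
and geometric means, \eqref{eq:main} holds as soon as
\begin{equation}\label{eq:linear}
 e^{\alpha}A_k(m+1,n)-2A_k(m,n)+e^{-\alpha}A_k(m-1,n)<0
\end{equation}
for one real number $\alpha$, which may depend on $m$ and $n$. This standard
remark makes the problem linear. Only one alternating sum has to be
estimated, no lower bound for $A_k$ is needed, and no correction to the
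logistic term has to be computed. The derivative bounds we need follow at
once from classical formulas for a Bessel function, chiefly the product
over its zeros. Zhou's result for $|m|\ge n/2$, on which both earlier
proofs rely, is not used.

Several ingredients are shared with~\cite{MS,MSZ}: the first term of
Rademacher's series as an entire substitute for $p(n)$, summation by
residues for small $m$, and the comparison of consecutive terms for large
$m$. Mao and Shi~\cite[Section~3.5]{MS} treat the crank near $m=0$ by
ordinary concavity, which corresponds to $\alpha=0$.

Like the earlier proofs, ours leaves finitely many cases to a computer.
Mao, Shi and Zhu~\cite[Section~5]{MSZ} report that direct evaluation of
both sides gives
\begin{equation}\label{eq:finite}
 \text{inequality \eqref{eq:main} for }k\in\{1,2\},\quad
 72\le n<5000,\quad |m|\le n-k-71.
\end{equation}
This amounts to fewer than $2.5\cdot10^7$ comparisons of integers given by
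\eqref{eq:AU} below. We quote the computation and have not repeated it.
No other result of~\cite{MS,MSZ} is assumed.

Section~\ref{sec:prelim} reduces \eqref{eq:linear} to a bound for a finite
alternating sum. That bound is proved for small $m$ in
Section~\ref{sec:central} and for large $m$ in Section~\ref{sec:outer}.
The cases are assembled in Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

Fix $k\in\{1,2\}$ and $n\ge2$, and put
\[
 \kappa=k-\tfrac12,\qquad C=\pi\sqrt{2/3}=2.565\ldots.
\]
With $p(0)=1$ and $p(\ell)=0$ for $\ell<0$, let
\[
 U(y)=\sum_{j\ge1}(-1)^{j-1}p(n-\kappa j^2-yj),\qquad y\in\mathbb Z+\tfrac12.
\]
The classical generating functions for the rank and the crank
(\cite{AG,ASD,Garvan}; see also~\cite[Section~1.1]{Zhou}) state that
$A_k(-m,n)=A_k(m,n)$ and that, for $m\ge0$,
\begin{equation}\label{eq:AU}
 A_k(m,n)=U(m-\tfrac12)-U(m+\tfrac12).
\end{equation}
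Formula \eqref{eq:AU} also holds for $m=-1$. To see this, note that
\[
 U(y)+U(-y)=p(n)-\sum_{j\in\mathbb Z}(-1)^jp(n-\kappa j^2-yj),
\]
and that the last sum vanishes for $y=\frac12$ and $y=\frac32$. For
$(k,y)=(2,\frac12)$ this is Euler's pentagonal recurrence. In the other three
cases $y/\kappa$ is an odd integer, and the terms $j$ and $-j-y/\kappa$ cancel.

\subsection{The smooth approximation}

Square roots are taken with nonnegative real part. Define the entire functions
\[
 B(s)=\frac1{\pi\sqrt2}\,\frac{\mathrm d}{\mathrm ds}\,
 \frac{\sinh(C\sqrt s)}{\sqrt s},\qquad D(s)=B'(s).
\]
Their Taylor coefficients are positive, so both increase on $[0,\infty)$.
More precisely, the power series of $\sinh$ gives
\begin{equation}\label{eq:hyp}
 B^{(r)}(s)=B^{(r)}(0)\,{}_0F_1\bigl(r+\tfrac52;\tfrac14C^2s\bigr),\qquad
 B(0)=\frac{\pi^2}{9\sqrt3},\qquad
 \frac{B^{(r+1)}(0)}{B^{(r)}(0)}=\frac{C^2}{4r+10}.
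\end{equation}
We use Poisson's integral and the product formula for Bessel functions
\cite[(10.32.2), (10.21.15)]{DLMF}. For $\nu>0$ and complex $u$ they read
\begin{equation}\label{eq:bessel}
 {}_0F_1\bigl(\nu+1;\tfrac14u^2\bigr)
 =\frac{\int_{-1}^1e^{uv}(1-v^2)^{\nu-1/2}\dd v}{\int_{-1}^1(1-v^2)^{\nu-1/2}\dd v}
 =\prod_{h\ge1}\Bigl(1+\frac{u^2}{j_{\nu,h}^2}\Bigr),
\end{equation}
where $j_{\nu,1}<j_{\nu,2}<\cdots$ are the positive zeros of $J_\nu$.

\begin{lemma}\label{lem:B}
We have
\begin{align}
 |B^{(r)}(s)|&\le e^{C\Re\sqrt s}&&(r\ge0,\ s\in\mathbb C),\label{eq:Bupper}\\
 |p(s+\tfrac1{24})-B(s)|&\le2e^{\frac12C\Re\sqrt s}
   &&(s+\tfrac1{24}\in\mathbb Z),\label{eq:pB}\\
 D(s)&\ge\tfrac16s^{-3/2}e^{C\sqrt s}&&(s\ge625).\label{eq:Dlower}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:hyp} we have $0<B^{(r)}(0)<1$, so \eqref{eq:Bupper} follows from
the integral in \eqref{eq:bessel}. This also gives \eqref{eq:pB} for $s<0$.
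For $s>0$, Rademacher's formula~\cite{Rademacher} has the form
\[
 p(s+\tfrac1{24})=B(s)+\sum_{h\ge2}a_h(s)\,h^{-5/2}B(s/h^2),\qquad |a_h(s)|\le h,
\]
and the sum has modulus at most $(\zeta(\frac32)-1)B(s/4)<2B(s/4)$.
Finally, with $u=C\sqrt s$,
\[
 D(s)=\frac{\pi}{12\sqrt2\,s^{3/2}}
 \Bigl[\Bigl(1-\frac3u+\frac3{u^2}\Bigr)e^u-\Bigl(1+\frac3u+\frac3{u^2}\Bigr)e^{-u}\Bigr].
\]
Since $\pi/(12\sqrt2)>0.185$, and $u>64$ for $s\ge625$, we get \eqref{eq:Dlower}.
\end{proof}

Put $b=D'/D$ and $c=-b'$, so that $D''/D=b^2-c$.

\begin{lemma}\label{lem:bc}
The functions $b$ and $c$ are positive and decreasing on $(0,\infty)$.
For $\Re s>0$ we have $D(s)\ne0$, $|b(s)|\le b(\Re s)$ and $|c(s)|\le c(\Re s)$.
For $s>0$,
\begin{equation}\label{eq:bc}
 \frac C2\sqrt s-\frac74<s\,b(s)<\frac C2\sqrt s,\qquad
 \frac1{(s+6)^2}<c(s)\le\frac{b(s)}{2s}.
\end{equation}
In particular,
\begin{equation}\label{eq:blower}
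 s\,b(s)>30\quad(s\ge625),\qquad b(s)>\frac5{4\sqrt s}\quad(s\ge4900).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_h=(j_{5/2,h}/C)^2$. The product in \eqref{eq:bessel} shows that the
zeros of $D$ are the $-\rho_h$, and that
\[
 b(s)=\sum_{h\ge1}\frac1{s+\rho_h},\qquad c(s)=\sum_{h\ge1}\frac1{(s+\rho_h)^2}.
\]
The first two assertions follow. So does the lower bound for $c$, because
$j_{5/2,1}=5.76\ldots$ gives $\rho_1<6$.

By the integral in \eqref{eq:bessel}, $\log D$ is a convex function of
$u=C\sqrt s$ with slope less than~$1$. This slope is $2\sqrt s\,b(s)/C$.
Hence $\sqrt s\,b(s)$ is less than $C/2$ and has a nonnegative derivative,
which proves the two upper bounds. Lastly, the hypergeometric equation
$sD''+\frac72D'=\frac14C^2D$ gives
\[
 \tfrac14C^2s=s^2(b^2-c)+\tfrac72sb<(sb+\tfrac74)^2.\qedhere
\]
\end{proof}

\subsection{A linear criterion}

Until the end of Section~\ref{sec:outer} we assume $0\le m\le n-2400$ and write
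\[
 L=n-m+1\ge49^2,\qquad I=[m-\tfrac32,m+\tfrac32],\qquad
 s(w)=s(w,y)=n-\tfrac1{24}-\kappa w^2-yw.
\]
For $y\in I$ and real $w\ge1$ we have $s(w)<L-\frac12(w-1)(w-2)$. Together
with $\kappa\le\frac32$, this gives
\begin{equation}\label{eq:s}
 s(1)>L-5,\qquad s(j)<L\quad(j=1,2,\ldots),\qquad s(w)<-1\quad(w\ge2\sqrt L-1).
\end{equation}
Given a real number $\alpha$, and abbreviating $s=s(w,y)$, define the entire function
\begin{align}
 \varphi(w)=(\partial_y+\alpha)^2\bigl(wD(s)\bigr)
 &=w\bigl(w^2D''(s)-2\alpha wD'(s)+\alpha^2D(s)\bigr)\label{eq:phi1}\\
 &=wD(s)\bigl((wb(s)-\alpha)^2-w^2c(s)\bigr).\label{eq:phi2}
\end{align}
The second form is used only where $\Re s>0$.

\begin{proposition}\label{prop:criterion}
Let $0\le\alpha\le\frac1{10}$ and let $J\le2\sqrt L$ be a positive integer.
Suppose that, for every $y\in I$, we have $s(j)\le\frac49L$ for all integers
$j>J$, and
\begin{equation}\label{eq:H}
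 H(y):=\sum_{j=1}^J(-1)^{j-1}\varphi(j)\le-\frac{D(L-5)}{2L^2}.
\end{equation}
Then \eqref{eq:linear} holds, and hence so does \eqref{eq:main}.
\end{proposition}

\begin{proof}
Put
\[
 G(y)=\sum_{j=1}^J(-1)^{j-1}B(s(j,y)),\qquad
 F(v)=e^{\alpha v}\bigl(G(m+v-\tfrac12)-G(m+v+\tfrac12)\bigr).
\]
Since $H=-(\partial_y+\alpha)^2G'$, we have
$F''(v)=e^{\alpha v}\int_{m+v-1/2}^{m+v+1/2}H(y)\dd y$.
Also $\int_{-1}^1(1-|v|)e^{\alpha v}\dd v\ge1$. Thus \eqref{eq:H} and
\eqref{eq:Dlower} yield
\begin{equation}\label{eq:F}
 F(1)-2F(0)+F(-1)=\int_{-1}^1(1-|v|)F''(v)\dd v
 \le-\frac{D(L-5)}{2L^2}\le-\frac{e^{C\sqrt L}}{14L^{7/2}}.
\end{equation}

Now let $y\in I\cap(\mathbb Z+\frac12)$. By \eqref{eq:s}, only indices
$j\le2\sqrt L$ contribute to $U(y)-G(y)$. Each contributes at most
$3e^{\frac23C\sqrt L}$ in modulus. For $j\le J$ this follows from
\eqref{eq:pB}, and for $j>J$ from \eqref{eq:Bupper}, \eqref{eq:pB} and
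$s(j)\le\frac49L$. By \eqref{eq:AU}, the left sides of \eqref{eq:linear} and
\eqref{eq:F} therefore differ by at most
\[
 2(e^\alpha+2+e^{-\alpha})\cdot6\sqrt L\,e^{\frac23C\sqrt L}
 <50\sqrt L\,e^{\frac23C\sqrt L}.
\]
It remains to note that $700L^4<e^{C\sqrt L/3}$ for $\sqrt L\ge49$. At
$\sqrt L=49$ the logarithms of the two sides are $37.6\ldots$ and
$41.8\ldots$, and from there on the second grows faster.
\end{proof}

\section{The case $n\ge5000$ and $0\le m\le\frac85\sqrt n$}\label{sec:central}

We express $H(y)$ as a contour integral whose main part lies on the line
$\Re w=\frac12$. For $y\in I$ put
\[
 S=s(\tfrac12),\qquad Y=y+\kappa,\qquad \beta=b(S),\qquad z=\beta Y.
\]
From $n-\frac m2-2<S<n+1$ we get $L-5<S<2L$ and $\sqrt S>\sqrt n-\frac12$.
Since $Y\le\frac85\sqrt n+3$, Lemma~\ref{lem:bc} now gives
\begin{equation}\label{eq:range}
 \sqrt S>70,\qquad -1\le Y<\tfrac53\sqrt S,\qquad
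 \frac5{4\sqrt S}<\beta<\frac C{2\sqrt S}<0.019,\qquad 0.9<e^z<8.5.
\end{equation}

We take $J=\lfloor2\sqrt L\rfloor$, and we let $\alpha$ be the value of
$\beta\tanh(z/2)$ at $y=m$. As $y$ moves from $m$ to any point of $I$, the
number $S$ changes by at most $\frac34$. Hence $\log\beta$ changes by less
than $10^{-4}$, because $c/b\le1/(2s)$, and $z$ changes by less than $0.03$.
So $\theta=\alpha/\beta$ satisfies
\begin{equation}\label{eq:theta}
 |\theta-\tanh(z/2)|<0.02,\qquad 0\le\theta\le1.
\end{equation}
For the rest of this section $y\in I$ is fixed.

\subsection{The logistic term}

\begin{lemma}\label{lem:main}
With $w=\frac12+it$,
\[
 H_0:=\frac12\int_{-\infty}^\infty w(w-\theta)^2e^{-izt}\sech(\pi t)\dd t<-0.05.
\]
\end{lemma}

\begin{proof}
The classical Fourier integral
\begin{equation}\label{eq:fourier}
 \int_{-\infty}^\infty e^{-izt}\sech(\pi t)\dd t=\sech(z/2)
\end{equation}
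can be written as $\frac12\int e^{-zw}\sech(\pi t)\dd t=1/(1+e^z)$.
Regard $z$ as a free variable and apply $-\partial_z(\partial_z+\theta)^2$.
Since $(\log f)'=-\tanh(z/2)$ and $(\log f)''=-2f$, we obtain
\[
 H_0=e^{z/2}(\partial_z+\theta)^2f(z)
 =-e^{z/2}f(z)\bigl(2f(z)-(\theta-\tanh(z/2))^2\bigr).
\]
The functions $f$ and $2e^{z/2}f^2$ are log-concave, so on $0.9\le e^z\le8.5$
they are smallest at an endpoint. This gives $f>0.094$ and
$2e^{z/2}f^2>0.051$. By \eqref{eq:theta}, $H_0<-0.99\cdot0.051<-0.05$.
\end{proof}

\subsection{Bounds on the contour}

Let $T=\frac12\sqrt S$, and let $\Gamma$ be the positively oriented boundary
of the rectangle $\frac12\le\Re w\le J+\frac12$, $|\Im w|\le T$.

\begin{lemma}\label{lem:left}
For $w=\frac12+it$ and $\gamma=14|w|^2/(3\sqrt S)$,
\[
 \Bigl|\frac{\varphi(w)}{\beta^2D(S)}-w(w-\theta)^2e^{-izt}\Bigr|
 \le|w|^3(e^\gamma-1).
\]
\end{lemma}

\begin{proof}
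Here $s=s(w)=S-iYt+\kappa t^2$. Write
\[
 \log D(s)=\log D(S)-izt+\varepsilon_1,\qquad
 b(s)=\beta(1+\varepsilon_2),\qquad c(s)=\beta^2\varepsilon_3.
\]
By Lemma~\ref{lem:bc}, $|b|\le\beta$ and $|c|\le\beta/(2S)$ at all points of
real part at least $S$. To bound $\varepsilon_1$, use Taylor's formula from
$S$ to $S-iYt$ and then integrate $b$ from there to $s$. With \eqref{eq:range}
we get
\begin{gather*}
 |\varepsilon_1|\le\frac{\beta Y^2t^2}{4S}+\beta\kappa t^2\le\frac{2.9\,t^2}{\sqrt S},\\
 2|\varepsilon_2|\le\frac{|s-S|}S\le\frac{0.1\,t^2+\frac53|t|}{\sqrt S},\qquad
 |\varepsilon_3|\le\frac1{2S\beta}\le\frac{0.4}{\sqrt S}.
\end{gather*}
As $|t|\le t^2+\frac14=|w|^2$, these three bounds add up to at most $\gamma$.

Let $\eta=(w-\theta)/w$. Then $|\eta|\le1$, because $0\le\theta\le1$.
By \eqref{eq:phi2}, the quantity to be estimated is $|w|^3$ times
\[
 \bigl|e^{\varepsilon_1}\bigl((\eta+\varepsilon_2)^2-\varepsilon_3\bigr)-\eta^2\bigr|
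 \le e^{|\varepsilon_1|}\bigl((1+|\varepsilon_2|)^2+|\varepsilon_3|\bigr)-1
 \le e^\gamma-1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sides}
If $w=a+it$ lies on the top, bottom or right side of $\Gamma$, then
\[
 |\varphi(w)|\le27S^{3/2}e^{\frac23C\sqrt S+\pi|t|}.
\]
\end{lemma}

\begin{proof}
We have $|w|+\alpha\le3\sqrt S$ and $C\sqrt{3/2}=\pi$. In view of
\eqref{eq:phi1} and \eqref{eq:Bupper}, it suffices to show that
$\xi=\Re\sqrt{s(w)}$ satisfies
\begin{equation}\label{eq:xi}
 \xi\le\tfrac23\sqrt S+\sqrt{3/2}\,|t|.
\end{equation}
Now $s(w)=s(a)+\kappa t^2-i(y+2\kappa a)t$, and $(y+2\kappa a)^2+4\kappa s(a)$
does not depend on $a$, so it equals $Y^2+4\kappa S$. The identity
$4\xi^2(\xi^2-\Re s)=(\Im s)^2$ therefore becomes
\begin{equation}\label{eq:xi2}
 (\xi^2-s(a))(\xi^2-\kappa t^2)=(\tfrac14Y^2+\kappa S)\,t^2\le\tfrac94St^2.
\end{equation}
On the right side of $\Gamma$ we have $s(a)<0$ by \eqref{eq:s}. Hence
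$\xi^2\le\kappa t^2+\frac32\sqrt S\,|t|$, which implies \eqref{eq:xi}.
On the top and bottom, $t^2=S/4$ and
$s(a)=S-Y(a-\frac12)-\kappa(a-\frac12)^2\le S+\frac12$.
There \eqref{eq:xi2} forces $\xi^2<\frac85S$, and \eqref{eq:xi} follows from
$\sqrt{8/5}<1.27<\frac23+\frac12\sqrt{3/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} in this range}

\begin{theorem}\label{thm:central}
Inequality \eqref{eq:main} holds for $n\ge5000$ and $0\le m\le\frac85\sqrt n$.
\end{theorem}

\begin{proof}
By \eqref{eq:s}, $s(j)<0$ for $j>J$, so we only have to verify \eqref{eq:H}.
The residue theorem gives
\[
 H(y)=-\frac1{2i}\int_\Gamma\frac{\varphi(w)}{\sin\pi w}\dd w
 =\frac12\int_{-T}^T\varphi(\tfrac12+it)\sech(\pi t)\dd t+E,
\]
where $E$ comes from the top, bottom and right sides. We split the difference
$H(y)/(\beta^2D(S))-H_0$ into three parts.

\medskip\noindent\textbf{Step 1: the term $E$.}
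The three sides have total length at most $6\sqrt S$, and
$|\sin\pi w|\ge\frac13e^{\pi|\Im w|}$ on them. By Lemma~\ref{lem:sides},
$|E|\le243S^2e^{\frac23C\sqrt S}$. By \eqref{eq:Dlower} and \eqref{eq:range},
$\beta^2D(S)\ge\frac14S^{-5/2}e^{C\sqrt S}$. Since $\sqrt S>70$,
\[
 \frac{|E|}{\beta^2D(S)}\le972\,S^{9/2}e^{-C\sqrt S/3}<0.001.
\]

\medskip\noindent\textbf{Step 2: the range $|t|\le5$.}
Here $\gamma\le|w|^2/15<1.7$, so $e^\gamma-1\le\gamma+\gamma^2$.
By \eqref{eq:fourier}, the integrals $\int_{\mathbb R}(2t)^{2r}\sech(\pi t)\dd t$
for $r=0,\ldots,4$ are the Euler numbers $1,1,5,61,1385$. Hence the integrals of
$|w|^4$, $|w|^6$, $|w|^8$ against $\sech(\pi t)$ are $\frac12$, $\frac54$,
$\frac{13}2$. As $2|w|\le1+|w|^2$, those of $|w|^5$ and $|w|^7$ are at most
$\frac78$ and $\frac{31}8$. By Lemma~\ref{lem:left}, this range contributes at most
\[
 \frac12\Bigl(\frac78\cdot\frac1{15}+\frac{31}8\cdot\frac1{15^2}\Bigr)
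 =\frac{17}{450}<0.038.
\]

\medskip\noindent\textbf{Step 3: the range $|t|\ge5$.}
Write $|t|=5+v$. For $|t|\le T$,
\[
 \gamma\le1.7+\frac{14(T+5)}{3\sqrt S}\,v\le1.7+\tfrac83v,
 \qquad\text{so}\qquad \gamma-\pi|t|\le-14-\tfrac25v.
\]
By Lemma~\ref{lem:left} and $\frac12\sech(\pi t)\le e^{-\pi|t|}$, the two
integrands differ by at most $(v+6)^3e^{-14-2v/5}$. For $|t|>T$ only the
integrand of $H_0$ is present, and it obeys the same bound. So this range
contributes at most
\[
 2e^{-14}\int_0^\infty(v+6)^3e^{-2v/5}\dd v<4024\,e^{-14}<0.004.
\]

\medskip
The three parts total less than $0.043$. By Lemma~\ref{lem:main},
\eqref{eq:range} and $L-5<S<2L$,
\[
 H(y)<-0.007\beta^2D(S)<-\frac{D(S)}{100S}<-\frac{D(L-5)}{2L^2}.
\]
Proposition~\ref{prop:criterion} now applies.
\end{proof}

\section{The case $n\ge5000$ and $\frac85\sqrt n\le m\le n-2400$}\label{sec:outer}

In this range the first term of $H(y)$ is negative enough by itself, and the
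other terms decrease in size.

\begin{theorem}\label{thm:outer}
Inequality \eqref{eq:main} holds for $n\ge5000$ and $\frac85\sqrt n\le m\le n-2400$.
\end{theorem}

\begin{proof}
Take $\alpha=b(L)<\frac1{10}$, and let $J$ be the least positive integer with
$s(J+1,m-\frac32)\le\frac49L$. By \eqref{eq:s}, $J\le2\sqrt L$. Since $s(j,y)$
decreases in both variables, it again suffices to verify \eqref{eq:H}.

Fix $y\in I$ and write $s_j=s(j)$, $b_j=b(s_j)$, $c_j=c(s_j)$ for $1\le j\le J$.
By the minimality of $J$,
\[
 625<\tfrac49L-3J<s_j<L\le n.
\]
Lemma~\ref{lem:bc} shows that $b_j\ge\alpha$, and that on the interval $[625,n]$
\begin{equation}\label{eq:outer}
 c\le\frac{b^2}{60},\qquad
 \bigl(\log(Db^3)\bigr)'=b-\frac{3c}b\ge\frac{19}{20}\,b(n)>\frac{19}{16\sqrt n}.
\end{equation}

\medskip\noindent\textbf{Step 1: the first term.}
As $s_1>L-5$, we have $0\le b_1-\alpha\le5c_1$. By \eqref{eq:bc},
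$(L+6)^{-2}<c_1<10^{-4}$. Hence \eqref{eq:phi2} gives
\[
 \varphi(1)\le-D(s_1)\,c_1(1-25c_1)\le-\frac{D(L-5)}{2L^2}.
\]

\medskip\noindent\textbf{Step 2: the other terms.}
For $2\le j\le J$ we have $jb_j-\alpha\ge\frac12jb_j$, so
$j^2c_j\le\frac1{15}(jb_j-\alpha)^2$ by \eqref{eq:outer}. Thus
\begin{equation}\label{eq:size}
 \frac{14}{15}\le\frac{\varphi(j)}{jD(s_j)(jb_j-\alpha)^2}\le1.
\end{equation}
Let $2\le j<J$ and $r=b_{j+1}/b_j\ge1$. Since $\alpha\le b_j$,
\[
 \frac{(j+1)b_{j+1}-\alpha}{jb_j-\alpha}\le\frac{(j+1)r-1}{j-1}\le3r-1\le2r^{3/2}.
\]
Moreover, $s_j-s_{j+1}=y+\kappa(2j+1)>m\ge\frac85\sqrt n$. From
\eqref{eq:size} and \eqref{eq:outer} we get
\[
 \frac{\varphi(j+1)}{\varphi(j)}
 \le\frac{15}{14}\cdot\frac32\cdot4\cdot\frac{D(s_{j+1})\,b_{j+1}^3}{D(s_j)\,b_j^3}
 \le\frac{45}7\,e^{-19/10}<1.
\]
So $\varphi(2),\ldots,\varphi(J)$ are positive and decreasing. Therefore
$H(y)\le\varphi(1)$, and Step~1 proves \eqref{eq:H}.
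\end{proof}

\section{Proof of the main theorem}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry we may take $m\ge0$, and by \eqref{eq:finite} we may take $n\ge5000$.
Theorems~\ref{thm:central} and~\ref{thm:outer} cover all $m\le n-2400$.

In the remaining cases $d=n-m$ satisfies $k+71\le d<2400$. For $j\ge2$ and
$y\ge m-\frac32$ we have $n-\kappa j^2-yj\le2d+1-n<0$. Only the term $j=1$
survives in \eqref{eq:AU}, so
\[
 A_k(m+h,n)=p(d-h-k+1)-p(d-h-k),\qquad h=-1,0,1.
\]
These three numbers depend only on $d$ and $k$, and the same formula holds
for the pair $(4999-d,\,4999)$ in place of $(m,n)$. For that pair,
\eqref{eq:main} is part of \eqref{eq:finite}.
\end{proof}

\end{document}
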